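\documentclass[12pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Classification of the Non-Linear Realisations of the Ungauged Supergravities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the covariant non-linear realisations of the bosonic sector of the pure $\mathcal{N}=4$, $D=5$ supergravity, and of the general ungauged two-derivative theory of gravity, scalars and $p$-forms in $D\geq4$. The Cartan-Maurer form may take values in any non-negatively graded Lie superalgebra with finite-dimensional levels, and it may contain the curvature and arbitrarily many derivatives. We prove that it is always gauge equivalent to a homomorphic image of one universal form, plus a constant polynomial in the field strengths and the Pontryagin forms. Hence all the scalars can be dualised if and only if the duality symmetries act transitively on them. We also show that such a realisation cannot include the gravity sector, either through a dual graviton or through the spin connection and the vielbein.
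\end{abstract}

\section{Introduction}

In the doubled formalism of Cremmer, Julia, L\"u and Pope \cite{cjlp} every bosonic field of a supergravity other than the metric is accompanied by a dual potential. The potentials parameterize a coset map $\nu$ whose generators span a Lie superalgebra. The matter field equations then become the Cartan-Maurer equation of $\cG=d\nu\,\nu^{-1}$ together with a twisted self-duality condition. Y{\i}lmaz \cite{yilmaz} carried this out for the pure $\mathcal{N}=4$, $D=5$ supergravity and found a fourteen-dimensional superalgebra. Both papers leave the gravity sector for later work.

Many such superalgebras are known by now. Symmetric space sigma models with couplings are treated in \cite{dereli}, and the extension to Borcherds superalgebras is due to \cite{hjp}. Howe and Palmkvist \cite{hp} obtained the forms of all degrees in all the maximal and half-maximal supergravities from bilinear Bianchi identities in superspace. The duals of the scalars are attached to Noether currents in \cite{bo,fm}, and it is noted in \cite{fm} that no dualisation is known for a scalar without a symmetry. All these works start from field strengths with one derivative and exhibit an algebra. They do not decide whether another algebra, whose Cartan-Maurer form involves the curvature or higher derivatives, could dualise the remaining scalars or the graviton.

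That question depends on which local forms are closed on shell. In degrees below $D-1$ these are known for Einstein-Yang-Mills theory \cite{bbh}, for $p$-forms \cite{hks} and for gravity with two-forms \cite{bks}. In degree $D-1$ those results reduce the problem to the determination of all rigid symmetries, of any differential order. Anderson and Torre \cite{at} determined them for vacuum gravity in $D=4$. For scalars a list of the closed invariant forms is conjectured in \cite{hlmm}.

In this work we replace the construction of one algebra for one theory by a classification of all the covariant realisations of a general ungauged theory in $D\geq4$, to all orders in derivatives. The main result is the normal form \eqref{normal}. It gives a necessary and sufficient condition for the dualisation of the scalars, it shows in what sense the algebra of \cite{yilmaz} is the only possible one, and it answers the question about the gravity sector negatively within the covariant framework.

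In section two we give the theories and their field equations. In section three we build the universal superalgebra and its coset map. Section four determines the covariant closed forms of the linearised theory. In section five we derive the normal form, and in section six we apply it to gravity.

\section{The Ungauged Supergravities}

The fields are a Lorentzian metric in $D\geq4$ dimensions, scalars $\phi^x$ and $p$-form potentials. The scalars take values in a Riemannian manifold $(M,\gamma)$. All our statements are local in $M$, which we take to be a coordinate ball. The $p$-forms and their duals are described by a finite-dimensional graded Lie superalgebra
\begin{equation}
\fn=\fn_1\oplus\dots\oplus\fn_{D-3},
\end{equation}
whose brackets encode the Chern-Simons couplings. A generator of level $p$ has the parity of $p$ and couples to a $p$-form potential. There is a non-degenerate graded symmetric pairing between $\fn_p$ and $\fn_{D-2-p}$ with $\langle[a,b],c\rangle=\langle a,[b,c]\rangle$. We extend the bracket to forms by
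\begin{equation}
[\alpha\, a,\beta\, b]=(-1)^{|a||\beta|}\,\alpha\wedge\beta\,[a,b],
\end{equation}
and the pairing in the same way.

The total field strength $F$, with components $F^A$, takes values in $U=\bigoplus_p\Lambda^{p+1}\otimes\fn_p$. On $U$ the pairing is antisymmetric and its values are $D$-forms. The scalars couple through an operator $J(\phi)=\ast\otimes S(\phi)$, where $S$ maps $\fn_p$ to $\fn_{D-2-p}$ and
\begin{equation}\label{Jprop}
J^2=1,\qquad \langle u,Jv\rangle=\langle v,Ju\rangle .
\end{equation}
The pseudo-lagrangian is
\begin{equation}\label{lag}
\mathcal{L}=R\ast1-\tfrac12\gamma_{xy}\,d\phi^x\wedge\ast d\phi^y+\tfrac14\langle F,JF\rangle .
\end{equation}
The matter field equations are
\begin{equation}\label{eom}
dF=\tfrac12[F,F],\qquad F=JF,\qquad
\mathcal{D}\ast d\phi_x+\tfrac14\langle F,\partial_xJ\,F\rangle=0,
\end{equation}
where $\mathcal{D}$ contains the Levi-Civita connection of $\gamma$. The Einstein equation follows by varying the metric in \eqref{lag} at fixed $F$. This is the usual duality symmetric form of the bosonic equations of ungauged supergravity \cite{cjlp}, and it includes chiral forms. We assume neither supersymmetry nor any symmetry of $M$.

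The equations \eqref{eom} imply that the energy-momentum tensor is conserved. Indeed, for a vector field $\zeta$ put $\lambda=i_\zeta F$. The Lie derivative of $F$ is $d\lambda+[\lambda,F]$, and it changes \eqref{lag} by $\frac12d\langle\lambda,F\rangle+\frac14\langle\lambda,[F,F]\rangle$. The last term is proportional to $i_\zeta$ of the $(D+1)$-form $\langle F,[F,F]\rangle$, so it vanishes. Conservation now follows from diffeomorphism invariance.

The constraint $F=JF$ is solved as follows. Over $\mathbb{C}$ there is a basis of $\fn$, smooth in $\phi$, in which the $F^A$ of degree below $D/2$ are unconstrained and those of degree above $D/2$ are their Hodge duals. Those of degree $D/2$ are independent chiral forms. In particular no non-zero constant combination of the $F^A$ vanishes for all $F=JF$.

In five dimensions the general lagrangian of scalars and abelian vectors is \cite{gst}
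\begin{equation}\label{five}
R\ast1-\tfrac12\gamma_{xy}\,d\phi^x\wedge\ast d\phi^y-\tfrac12a_{IJ}(\phi)F^I\wedge\ast F^J-\tfrac16C_{IJK}F^I\wedge F^J\wedge A^K .
\end{equation}
It corresponds to $F=F^IZ_I+H_I\widetilde Z^I$ with
\begin{equation}\label{fivedata}
\begin{gathered}
\{Z_I,Z_J\}=C_{IJK}\widetilde Z^K,\qquad\langle Z_I,\widetilde Z^J\rangle=-\delta_I^J,\\
JF=a^{IJ}\ast H_J\,Z_I-a_{IJ}\ast F^J\,\widetilde Z^I .
\end{gathered}
\end{equation}
The pure $\mathcal{N}=4$ theory has one canonically normalised scalar and $I=(0,i)$ with $i=1,\dots,5$. Its couplings are $C_{0ij}=\delta_{ij}$, $a_{00}=e^{-4\phi/\sqrt6}$ and $a_{ij}=e^{2\phi/\sqrt6}\delta_{ij}$.

\section{The Coset Formulation}

The duality algebra $\fg$ consists of the pairs $\xi=(k,t)$ such that
\begin{equation}\label{dual}
L_k\gamma=0,\qquad L_kJ=[t,J].
\end{equation}
Here $k$ is a vector field on $M$, and $t$ is a level preserving derivation of $\fn$ which is skew for the pairing. The bracket is $(-[k,k'],[t,t'])$. We call a subalgebra of $\fg$ transitive if its vector fields span every tangent space of $M$.

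For any vector field $k$ on $M$ put $j_k=k_x\ast d\phi^x$. For any skew $t$, \eqref{Jprop} and $F=JF$ give $\langle F,[t,J]F\rangle=-2\langle tF,F\rangle$. The scalar equation therefore yields
\begin{equation}\label{current}
dj_k-\tfrac12\langle tF,F\rangle=\nabla_{(x}k_{y)}\,d\phi^x\wedge\ast d\phi^y-\tfrac14\langle F,(L_kJ-[t,J])F\rangle ,
\end{equation}
and the right hand side vanishes for $(k,t)\in\fg$.

To a subalgebra $\fs\subset\fg$ we attach the graded space
\begin{equation}
\fu(\fs)=\fs\oplus\fn\oplus\fs^*,
\end{equation}
with $\fs$ at level zero and $\fs^*$ at level $D-2$. The algebra $\fs$ acts on $\fn$ through $t$ and on $\fs^*$ by the coadjoint action. The bracket of $a,b\in\fn$ acquires a component $\beta(a,b)\in\fs^*$, where
\begin{equation}\label{beta}
\beta(a,b)(\xi)=\langle t\,a,b\rangle .
\end{equation}
The bracket of $\fs^*$ with $\fn\oplus\fs^*$ is zero. This is a graded version of the double extension of Medina and Revoy \cite{mr}, and it generalises the deformed semi-direct products of \cite{cjlp}.

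Skewness of $t$ makes $\beta$ graded antisymmetric and $\fs$-equivariant. The one remaining Jacobi identity involves three elements of $\fn$ whose levels add up to $D-2$. By the invariance of the pairing it reads
\begin{equation}\label{jacobi}
\langle\,t[a,b]-[ta,b]-[a,tb]\,,\,c\,\rangle=0,
\end{equation}
so it holds exactly when $t$ is a derivation.

We write $\fu_+=\fn\oplus\fg^*$ for the positive levels of $\fu(\fg)$, and we define the $\fg^*$-valued $(D-1)$-form $\cJ$ by $\cJ(\xi)=j_k$. By \eqref{eom} and \eqref{current},
\begin{equation}\label{universal}
d(F+\cJ)=\tfrac12[F+\cJ,F+\cJ]
\end{equation}
in $\fu_+$, whether or not $\fg$ is transitive. This is the universal Cartan-Maurer form.

Now let $\fs$ be transitive, and let $G$ be its local Lie group. Fix $o\in M$ and write $\phi=\cV^{-1}o$ with $\cV\in G$. Collect the potentials into a form $A$ with values in $\fn\oplus\fs^*$. The coset map and its Cartan-Maurer form are
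\begin{equation}
\nu=\cV e^{A},\qquad
\cG=d\nu\,\nu^{-1}=d\cV\,\cV^{-1}+\mathrm{Ad}_{\cV}\big(de^Ae^{-A}\big).
\end{equation}
On the components $\cG_0$, $\cG_\fn$ and $\cG_{D-2}$ in $\fs$, $\fn$ and $\fs^*$ we impose the constraints with constant coefficients
\begin{equation}\label{tsd}
\cG_\fn=J(o)\,\cG_\fn,\qquad
\cG_{D-2}(\xi)=-\gamma_o\big(k_\xi,\ast k_{\cG_0}\big).
\end{equation}
We have $J(\phi)=\cV^{-1}J(o)\cV$, and $\cV$ maps $d\phi$ to $-k_{\cG_0}(o)$. Thus \eqref{tsd} says precisely that $de^Ae^{-A}=F+\cJ|_\fs$ with $F=JF$. The Cartan-Maurer equation then gives the first equation of \eqref{eom} and the contraction of the scalar equation with every $k_\xi$. By transitivity this is the whole scalar equation. Conversely every solution of \eqref{eom} has local potentials $A$, found level by level with the Poincar\'e lemma. If $\fs$ is simply transitive, \eqref{tsd} is the twisted self-duality condition $\ast\cG=\mathcal{S}\cG$.

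In the pure $\mathcal{N}=4$, $D=5$ theory $\fg$ contains the element $K=(-\partial_\phi,t)$ with
\begin{equation}
tZ_i=\tfrac1{\sqrt6}Z_i,\quad tZ_0=-\tfrac2{\sqrt6}Z_0,\quad
t\widetilde Z^i=-\tfrac1{\sqrt6}\widetilde Z^i,\quad t\widetilde Z^0=\tfrac2{\sqrt6}\widetilde Z^0 .
\end{equation}
For $\fs=\mathbb{R}K$, with dual generator $\widetilde K$, the formula \eqref{beta} gives
\begin{equation}
[\widetilde Z^i,Z_j]=\tfrac1{\sqrt6}\,\delta^i_j\,\widetilde K,\qquad
[\widetilde Z^0,Z_0]=-\tfrac2{\sqrt6}\,\widetilde K .
\end{equation}
Together with \eqref{fivedata} this is the algebra of \cite{yilmaz}, where $Z_0$ is called $Y$.

\section{The Covariant Closed Forms}

Let $\mathcal{P}$ be the algebra of polynomials in the frame components of the curvature, $d\phi^x$, $F$ and their covariant derivatives, with coefficients smooth in $\phi$. We work modulo the Bianchi and Ricci identities, the field equations, and all their covariant derivatives. The \emph{covariant forms} are the Lorentz invariant elements
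\begin{equation}
\Omega^p=(\Lambda^p\otimes\mathcal{P})^{\mathrm{inv}},
\end{equation}
where $\Lambda$ is generated by the vielbein $\theta^a$. The $\epsilon$ tensor is allowed. Examples are the Pontryagin forms $P_n=\tr R^{2n}$, which are closed and depend only on the Weyl tensor \cite{avez}.

The \emph{weight} counts derivatives: $d\phi$ and $F$ have weight one, the curvature has weight two, and each covariant derivative adds one. The \emph{order} of a monomial is its number of factors. All the relations are homogeneous in the weight. The order gives a filtration, which is finite in each weight.

We first identify the leading terms for this filtration. Linearise around flat space with $F=0$ and constant $\phi$. Let $W$ be the complex span of the derivatives of $d\phi$, $F$ and the curvature, modulo the linear equations. It is the sum of the standard Weyl modules (see for example \cite{bis})
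\begin{equation}\label{weyl}
W_\lambda=\bigoplus_{l\geq l_0}V_{(l,\lambda)} .
\end{equation}
Here $V_{(l,\lambda)}$ is the irreducible representation of $SO(D)$ with highest weight $(l,\lambda)$. It has weight $l$ in our counting, and $\partial_a$ acts by the Cartan product. A scalar has $\lambda=0$ and $l_0=1$. A field strength of degree $2\leq p\leq D/2$ has $\lambda=(1^{p-1})$ and $l_0=1$, with last entry $\pm1$ if it is chiral. The graviton has $\lambda=(2)$, or $(\pm2)$ in $D=4$, and $l_0=2$. We claim that, after complexification,
\begin{equation}\label{gr}
\mathrm{gr}\,\mathcal{P}=C^\infty(M)\otimes\Sym W .
\end{equation}
The relations express every component outside $W$ through terms of higher order, so the right hand side maps onto the left. The map is injective if every polynomial solution of the linear equations is the first term of a solution in powers of a parameter $\varepsilon$. For then an element whose leading term is non-zero is non-zero on some such solution.

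At order $\varepsilon^n$ we must solve
\begin{equation}
\Box\phi_n=\sigma_1,\quad dF_n=\sigma_2,\quad(1-J_0)F_n=\sigma_3,\quad G^{\rm lin}(h_n)=\sigma_4,
\end{equation}
where $J_0$ is the background value of $J$ and the sources are polynomials made from the lower orders. The Jacobi identity gives $d\sigma_2=0$, the relation $J^2=1$ gives $J_0\sigma_3=-\sigma_3$, and energy-momentum conservation gives $\partial\cdot\sigma_4=0$. The operator $\Box=d\delta+\delta d$ is onto on polynomials, which settles the first equation. By the Poincar\'e lemma we may assume $\sigma_2=0$. We then write $\sigma_3=\Box\tau$ with $J_0\tau=-\tau$ and take $F_n=d\delta\tau$.

For the last equation we solve $\Box\bar h=-2\sigma_4$ and remove the harmonic vector $\partial\cdot\bar h$ by adding a harmonic tensor. This is possible because the transpose of the divergence, $\xi_a\mapsto\partial_{(a}\xi_{b)}$, is injective over the integral domain
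\begin{equation}
\cO=\mathbb{C}[\partial_a]/(\Box).
\end{equation}
This proves \eqref{gr}. On the leading terms $d$ becomes $d_0=\theta^a\partial_a$, which does not act on the coefficient functions. The rest of this section proves the following statement.

\medskip\noindent
(A) \emph{For $p\leq D-1$, every $d_0$-closed element of $(\Lambda^p\otimes\Sym^kW)^{\mathrm{inv}}$ is a wedge polynomial in $d\phi^x$, $\ast d\phi^x$, $F^A$ and $P_n$, plus $d_0$ of an invariant form.}
\medskip

For $k=0$ there are only the constants. For $k=1$ the representation $V_{(l,\lambda)}$ is that of a form only when $l=1$, which gives $d\phi^x$, $\ast d\phi^x$ and $F^A$. From now on $k\geq2$.

For a complex $N$ of $\mathbb{C}[\partial_a]$-modules let $\bH^p(N)$ be the total cohomology of $\Lambda\otimes N$. Tensor products are over $\mathbb{C}$, with $\partial_a$ acting by the Leibniz rule. All our complexes are bounded below, Lorentz equivariant and graded by the weight, and their terms are finite-dimensional in each weight and bounded below in it. The total differential preserves the weight minus the number of $\theta$'s. Taking invariants commutes with taking cohomology.

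Suppose that $\bH^p(N)=0$ for $p<r$, and that $N'$ has cohomology only in degrees $\geq s$. Then
\begin{equation}\label{shift}
\bH^p(N\otimes N')=0\qquad\text{for }p<r+s .
\end{equation}
To see this, filter $N'$ by cohomological degree and then by weight, so that $\partial_a$ acts trivially on the pieces.

Now $\bH^p(\cO^{\otimes m})$ is the Koszul cohomology of the total momentum $q_1+\dots+q_m$ on a product of $m$ null cones. This product is Cohen-Macaulay, so the cohomology vanishes below the codimension of the locus where the total momentum is zero \cite{bh}. For $m=1,2$ the codimension is $D-1$. For $m=3$ the locus is $q_1^2=q_2^2=q_1\cdot q_2=0$, which has dimension $2D-3$ and codimension $D$. With \eqref{shift} we obtain
\begin{equation}\label{koszul}
\bH^p(\cO^{\otimes m})=0\quad\text{for}\quad
\begin{cases}p\leq D-2,&m\geq1,\\ p\leq D-1,&m\geq3.\end{cases}
\end{equation}

We next compare $W$ with free $\cO$-modules, in the spirit of \cite{ab}. Let $Q$ be the quadric of null directions, of dimension $D-2$, and let $E$ be the homogeneous bundle on $Q$ given by the sum of the $\lambda$'s. By the Borel-Weil theorem $W$ equals $\bigoplus_lH^0(Q,E(l))$, except that one constant is missing for each scalar. Dualising an equivariant free resolution of $\mathrm{Hom}_\cO(W,\cO)$ gives a complex $X$ of free $\cO$-modules in degrees $\geq0$, and a complex
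\begin{equation}
B=\big(W\to X^0\to X^1\to\cdots\big)
\end{equation}
with $W$ in degree zero. We do this separately for each $W_\lambda$.

On $Q$ the complex $X$ is a resolution of $E$ by sums of the line bundles $\cO_Q(l)$. These have cohomology only in degrees $0$ and $D-2$, so $H^j(X)=\bigoplus_lH^j(Q,E(l))$ for $j\leq D-3$. Hence $H^0(B)=0$, the group $H^1(B)$ consists of the missing constants, and
\begin{equation}
H^j(B)=\bigoplus_lH^{j-1}(Q,E(l)),\qquad 2\leq j\leq D-2 .
\end{equation}

Bott's theorem \cite{bott} computes these groups. One adds the Weyl vector $(\frac D2-1,\frac D2-2,\dots)$ to $(l,\lambda)$. If the sum is singular there is no cohomology. Otherwise there is one irreducible group, in the degree given by the length of the Weyl element which makes the sum dominant. Its highest weight is this dominant weight minus the Weyl vector. Intermediate cohomology occurs when $l+\frac D2-1$ equals $\pm(\frac D2-p)$ for a $p$-form, and when it equals $\pm(\frac D2-1)$ or $\pm(\frac D2-2)$ for the graviton. Through degree $D-2$ the cohomology of $B$ is therefore
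\begin{equation}\label{table}
\begin{array}{ll}
\text{scalar:}&\text{a singlet in degree }1,\\
p\text{-form:}&\text{a singlet in each of the degrees }p,\ D-p\ \text{(one if chiral)},\\
\text{graviton:}&\Lambda^1\oplus\Lambda^2\text{ in degree }2\text{ and again in degree }D-2 .
\end{array}
\end{equation}

Up to quasi-isomorphism $W$ has $B$ as a subcomplex, with quotient $X$. So $\Sym^kW$ is filtered with pieces
\begin{equation}
\Sym^{k-m}B\otimes\Sym^mX,\qquad 0\leq m\leq k,
\end{equation}
where $m=0$ is the subcomplex. The vanishing \eqref{koszul} holds also for $X^{\otimes m}$, and $B$ has cohomology only in degrees $\geq1$. By \eqref{shift} the pieces with $m>0$ therefore have no cohomology for $p\leq D-1$, with the one exception $m=k=2$, $p=D-1$.

In the exceptional case write $\cO\otimes\cO=\cO[q]/(q\cdot(2q_1-q))$ with $q=q_1+q_2$. This shows that $\bH^{D-1}(\cO\otimes\cO)$ is free of rank one over $\cO$, with $q_2=-q_1$. Its generator is the current $u\ast dv-v\ast du$, of weight one. Thus $\bH^{D-1}(X\otimes X)$ is the kernel of the first map of $X\otimes_\cO X$. Its elements are sections of $(E\otimes E)(l)$, and they have weight $l+1$ as $(D-1)$-forms. The boost which fixes a null direction acts on the fibre there with charge $\pm l$, so an invariant section has $l=0$. But $\Sym^2W$ starts in weight two, so its invariant classes map to zero here. We conclude that every invariant class in $\bH^p(\Sym^kW)$ with $p\leq D-1$ comes from $\bH^p(\Sym^kB)$.

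The latter group is computed by a spectral sequence which starts from $\Lambda\otimes\Sym^kH(B)$ with the differential $\theta^a\partial_a$. The singlets in \eqref{table} are annihilated by $\partial_a$. Since $k\geq2$ and $p\leq D-1$, classes of degree above $D-2$ do not occur. A graviton class of degree $D-2$ can only be multiplied by one singlet of degree one, which gives no invariant. This disposes of the graviton when $D=4$.

For $D\geq5$ call the graviton classes of degree two $T^a$ and $R^{ab}$. By \eqref{koszul} we have
\begin{equation}\label{iso}
\bH^p(B)=\bH^p(W)\qquad\text{for }p\leq D-2 .
\end{equation}
The differential annihilates $R^{ab}$ and sends $T^a$ to a multiple of $R^{ab}\theta_b$. This multiple is not zero. Otherwise $\theta_aT^a$ would survive and would give, by \eqref{iso}, an invariant three-form linear in the graviton module, and there is none.

Each of $\theta^a$, $T^a$, $R^{ab}$ has at least as large a degree as it has indices. By the fundamental theorems of invariant theory \cite{weyl}, no $\epsilon$ tensor occurs below degree $D$, and the metric contractions obey no relations through degree $D$ beyond their evident symmetries. They are freely generated by the $\tr R^{2n}$ and by the pairs
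\begin{equation}
\theta R^{2n}T\mapsto\pm\,\theta R^{2n+1}\theta,\qquad
TR^{2n}T\mapsto\pm2\,\theta R^{2n+1}T\qquad(n\geq0),
\end{equation}
where the arrows give the differential, suitably normalised. The pairs cancel. What remains are the polynomials in the singlets and the $\tr R^{2n}$, and these contain no $\theta$. An invariant class in $\bH^p(\Sym^kB)$ is therefore determined by its $\theta$-free component.

Finally, the linearised forms $d\phi^x$, $F^A$ and $R^{ab}$ are closed. They are not exact, since they have the lowest weight in their modules. By \eqref{iso} they lift to cocycles in $\Lambda\otimes B$. The $\theta$-free components of the lifts are non-zero in $H(B)$. For $d\phi^x$ and $F^A$ this is because $\Lambda^i$ contains no singlet for $0<i<D$. For $R^{ab}$ it is because the graviton summand has no cohomology below degree two. These components thus span the singlets and the class $R^{ab}$ of \eqref{table}. Products of the lifts then span the invariants of $\bH^p(\Sym^kB)$, and they map to the corresponding wedge products. This proves (A).

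\section{The General Cartan-Maurer Form}

Let $\fl=\fl_0\oplus\fl_1\oplus\cdots$ be any graded Lie superalgebra with finite-dimensional levels. The levels above $D-2$ do not enter the Cartan-Maurer equation, so we divide them out. A \emph{covariant Cartan-Maurer form} is a solution of
\begin{equation}\label{mc}
d\cG=\tfrac12[\cG,\cG],\qquad\cG\in\bigoplus_p\Omega^{p+1}\otimes\fl_p .
\end{equation}
It may be an infinite formal series in the weight. Every realisation of the type of \cite{cjlp,yilmaz} gives such a form once its constraint is used to eliminate the dual field strengths.

A gauge transformation is a redefinition $\nu\to e^{\Lambda}\nu$ with $\Lambda\in\bigoplus_p\Omega^p\otimes\fl_p$, again a formal series. Its weight zero part is understood as a map from $M$ into a Lie group of $\fl_0$. Our main result is the following.

\medskip\noindent
(B) \emph{Every covariant Cartan-Maurer form is gauge equivalent to}
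\begin{equation}\label{normal}
\cG=\rho(F+\cJ)+\Pi(F,P).
\end{equation}
\emph{Here $\rho:\fu_+\to\fl$ is a level preserving homomorphism, unique up to conjugation by a constant group element at level zero. The term $\Pi$ is a wedge polynomial with constant coefficients in the $F^A$ and the Pontryagin forms, whose terms have weight at least two.}
\medskip

Conversely, by \eqref{universal} every homomorphism $\rho$ occurs, with $\Pi=0$.

For the proof we need to know the relations among wedge products. Adjoin the $d\phi^x$ and the $F^A$ freely, subject only to graded commutativity, to the algebra of Pontryagin polynomials over $C^\infty(M)$. Call the result $\mathcal{B}$. We claim that \emph{$\mathcal{B}\to\Omega$ is injective in degrees $\leq D$, except on the terms $F^A\wedge F^B$ of degree $D$.}

By \eqref{gr} the undifferentiated fields and the Weyl tensor are independent variables. Use the basis of section two, and split a relation according to the number of times each independent field occurs. Outside the exceptional case a monomial has at most one factor $F^A$ of degree $\geq D/2$. Dualising a $p$-form raises the degree by $D-2p$, so the total degree fixes $p$. Only one $p$-form can then be present, since the dual of one times another already has degree $D$. Each part of the relation is thus a single monomial times a Pontryagin polynomial.

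Such a product is not zero. The values of a non-zero power of an unconstrained form, or of a non-zero Pontryagin polynomial, span a whole $\Lambda^m$, because $\Lambda^m$ is irreducible under $O(D)$. Wedging $\Lambda^m$ with a non-zero form of degree at most $D-m$ does not give zero. We apply this to the factors in turn, starting from the chiral one if there is one. This proves the claim.

Now write $\cG=\sum_w\cG^{(w)}$ by weight. There are no invariants of weight zero in the degrees $1,\dots,D-1$, and $d$ raises the weight by one. So $\cG^{(1)}$ solves \eqref{mc} by itself. Its general form is
\begin{equation}
\cG^{(1)}=\Gamma_x(\phi)\,d\phi^x+\rho(\phi)F+z_x(\phi)\ast d\phi^x,
\end{equation}
with $\Gamma_x\in\fl_0$, $z_x\in\fl_{D-2}$ and $\rho(\phi):\fn\to\fl$ linear and level preserving. At level zero \eqref{mc} says that $\Gamma$ is a flat connection on $M$, and we gauge it away. At the levels $1,\dots,D-3$ it then reads
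\begin{equation}
d\rho\wedge F+\tfrac12\rho[F,F]=\tfrac12[\rho F,\rho F].
\end{equation}
These equations have degree below $D$. By the independence just proved, $\rho$ is constant and respects the brackets through level $D-3$.

At level $D-2$ take the component along one basis vector of $\fl_{D-2}$. The component of $z$ is a vector field $k$ on $M$. The component of $[\rho a,\rho b]$ equals $\langle ta,b\rangle$ for a unique skew, level preserving map $t$ of $\fn$. The Jacobi identity of $\fl$ gives \eqref{jacobi}, so $t$ is a derivation. The equation \eqref{mc} says that the left hand side of \eqref{current} vanishes. The two terms on its right hand side are independent. Hence $k$ is a Killing vector, and $\langle F,NF\rangle=0$ for all $F=JF$, where $N=L_kJ-[t,J]$.

The operator $N$ anticommutes with $J$, and $\langle u,Nv\rangle$ is symmetric. By \eqref{Jprop} the two eigenspaces of $J$ are isotropic, so they are dual to each other. It follows that $NF=0$ for all $F=JF$. Since $N$ is the Hodge star times a linear map of $\fn$, we get $N=0$. Thus $(k,t)\in\fg$.

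Doing this for every basis vector gives an element of $\fl_{D-2}\otimes\fg$, that is a map $\fg^*\to\fl_{D-2}$. By \eqref{beta} it extends $\rho$ to a homomorphism on $\fu_+$, and $\cG^{(1)}=\rho(F+\cJ)$. The construction shows that $\cG^{(1)}$ determines $\rho$. Only the weight zero part of a gauge transformation changes $\cG^{(1)}$, and it preserves $\Gamma=0$ only if it is constant. This proves the uniqueness statement.

We treat the higher weights by the induction familiar from deformation theory \cite{gm}. Put $d'=d-[\cG^{(1)},\,\cdot\,]$, so that $d'^2=0$. Let $w\geq2$, and suppose that all the lower weights have the form \eqref{normal}. Then $u=\cG^{(w)}$ satisfies
\begin{equation}\label{ind}
d'u=r,\qquad r=\tfrac12\sum_{i=2}^{w-1}[\cG^{(i)},\cG^{(w+1-i)}],
\end{equation}
and $r$ is a constant polynomial in the $F^A$ and the $P_n$. A gauge transformation with $\Lambda$ of weight $w-1$ adds $d'\Lambda$ to $u$ and leaves the lower weights unchanged, since its quadratic terms start in weight $2w-1>w$.

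Let $\mathcal{A}\subset\Omega$ be generated by the functions of $\phi$ and by $d\phi^x$, $\ast d\phi^x$, $F^A$ and $P_n$. By \eqref{eom}, $d'$ preserves $\mathcal{A}\otimes\fl$, so $d'u\in\mathcal{A}\otimes\fl$. Let $u_k$ be the part of $u$ of lowest order. The bracket with $\cG^{(1)}$ raises the order, so $d_0u_k$ is the order $k$ part of $d'u$. It therefore contains only undifferentiated $d\phi$, $F$ and Weyl tensors. But every term of $d_0u_k$ contains a differentiated one. Hence $d_0u_k=0$.

By (A), $u_k$ is the leading term of $a+d'\Lambda$ for some $a\in\mathcal{A}\otimes\fl$ and some covariant $\Lambda$. The choice can be made smoothly in $\phi$, because in each weight it is a fixed finite-dimensional linear problem. Subtracting $a+d'\Lambda$ raises the order and keeps $d'u$ in $\mathcal{A}\otimes\fl$. After finitely many steps we find that $u$ lies in $\mathcal{A}\otimes\fl$ up to a gauge transformation.

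It remains to remove the scalars. Now $u$ has weight at least two and degree below $D$. So it contains no $\ast d\phi$ and has no component at level zero. In particular it lies in $\mathcal{B}\otimes\fl$ and commutes with $\rho\cJ$. The equation \eqref{ind} has weight at least three, so it holds in $\mathcal{B}\otimes\fl$ itself. There $d'$ is the de Rham differential $d_M$ of $M$ plus an operator with constant coefficients.

Let $h$ be the Poincar\'e homotopy of the ball $M$, with $d_Mh+hd_M=1-\pi$, where $\pi$ restricts forms to the centre. It anticommutes with the constant operator, and $hr=0$. Therefore
\begin{equation}
u=\pi u+d'hu .
\end{equation}
One more gauge transformation replaces $u$ by the constant polynomial $\pi u$. The parameters have increasing weight, so their product is defined as a formal series. This completes the proof of (B).

We draw three consequences. First, take $\fl$ to be one-dimensional. Then (B) says that every closed covariant form of degree $1,\dots,D-1$ is, up to an exact one, a constant polynomial in $F$, $\cJ$ and the Pontryagin forms. So the theory has no further covariant conservation laws at any derivative order.

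Secondly, say that a realisation \emph{dualises all the scalars} if the weight one part of its $(D-1)$-form component spans all the $\ast d\phi^x$ at each point of $M$. This property is gauge invariant, and in \eqref{normal} that part is $\rho\cJ$. Combining this with section three, we find that \emph{a covariant realisation which dualises all the scalars exists if and only if $\fg$ is transitive}. Larger algebras and higher derivatives do not help.

For example, consider the $\mathcal{N}=2$ Maxwell-Einstein theories \eqref{five}. There $M$ is a level set of the cubic form $C$, the couplings are determined by $C$, and $\phi\mapsto a_{IJ}$ is an immersion \cite{gst}. Hence $\fg$ is the algebra of linear invariances of $C$. All the scalars can thus be dualised exactly for the homogeneous cubic forms classified in \cite{dwvp}, including the non-symmetric ones. If $C=0$ is a smooth projective hypersurface, the derivatives of $C$ form a regular sequence of quadrics and have no linear syzygy. Then $\fg=0$, and no scalar can be dualised.

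Thirdly, consider the pure $\mathcal{N}=4$, $D=5$ theory. Its Killing vectors are the multiples of $\partial_\phi$, and an element of $\fg$ with $k=0$ must preserve $a_{IJ}(\phi)$ for all $\phi$. Hence $\fg=\mathbb{R}K\oplus\mathfrak{so}(5)$, and $\fu(\fg)$ has dimension $34$. The normal form is
\begin{equation}
\cG=\rho(F+\cJ)+F^I\wedge F^J\,x_{IJ}+\tr R\wedge R\;x,\qquad x_{IJ},\,x\in\fl_3 .
\end{equation}
The ten components of $\cJ$ along $\mathfrak{so}(5)^*$ vanish, because these symmetries have $k=0$. So, up to gauge equivalence, a covariant realisation can add to that of \cite{yilmaz} only potentials with vanishing field strength and Chern-Simons three-forms.

\section{The Gravity Sector}

In \eqref{normal} the metric enters only through the Hodge star and the Pontryagin forms. Evaluate $d\cG-\frac12[\cG,\cG]$ for an arbitrary metric, using only \eqref{eom} and $dP_n=0$. The result is a polynomial in the undifferentiated $d\phi$, $F$ and Weyl tensor. It vanishes in $\Omega$, so by \eqref{gr} it vanishes identically. Thus \emph{the Cartan-Maurer equation of the normal form follows from the matter equations on any metric}. It contains no Einstein equation, and any other dependence on the curvature is pure gauge or vanishes on shell. In particular no covariant Cartan-Maurer form contains the field strength of a dual graviton.

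So far the generators were Lorentz scalars. One may try to escape by giving them Lorentz indices. Then local Lorentz transformations act on $\nu$ from the left through a homomorphism $\iota:\mathfrak{so}(1,D-1)\to\fl_0$, and the one-form component is
\begin{equation}
\cG_0=-\iota(\omega)+\Gamma .
\end{equation}
Here $\omega$ is the spin connection. The one-form $\Gamma\in\Lambda^1\otimes\mathcal{P}\otimes\fl_0$ is Lorentz equivariant, so it may now contain the vielbein. We show that \emph{the Cartan-Maurer equation forces $\iota=0$}.

At level zero the equation is $\mathcal{D}\Gamma-\frac12[\Gamma,\Gamma]=\iota(R)$, where $\mathcal{D}$ is now the Lorentz covariant derivative. Restrict it to $F=0$ and constant $\phi$, and expand $\Gamma=\Gamma_{(0)}+\Gamma_{(1)}+\cdots$ by order. The first two orders give
\begin{equation}\label{spin}
[\Gamma_{(0)},\Gamma_{(0)}]=0,\qquad d_0\Gamma_{(1)}-[\Gamma_{(0)},\Gamma_{(1)}]=\iota(R).
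\end{equation}
The first equation makes $d_0-[\Gamma_{(0)},\,\cdot\,]$ a differential. The space $\Lambda^1\otimes\fl_0$ contains only finitely many of the representations $V_{(l,2)}$, so $\Gamma_{(1)}$ has finitely many weights. Its part of highest weight has weight at least two, while $\iota(R)$ has weight two. By \eqref{spin} this part is $d_0$-closed.

By \eqref{iso} and \eqref{table}, $\bH^1$ of the graviton module is zero. The highest part is therefore $d_0\Lambda$ with $\Lambda$ equivariant. Subtracting $d_0\Lambda-[\Gamma_{(0)},\Lambda]$ from $\Gamma_{(1)}$ preserves \eqref{spin} and lowers the highest weight. After finitely many steps $\Gamma_{(1)}=0$. Then $\iota(R)=0$ for every Weyl tensor, and so $\iota=0$.

All the generators are thus Lorentz scalars after all, and (B) applies. Neither the spin connection nor the vielbein can be a component of the Cartan-Maurer form.

\section{Conclusion}

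We have determined, up to gauge equivalence and to all orders in derivatives, the form of the covariant non-linear realisations of the theories \eqref{lag} in $D\geq4$. Each of them is a homomorphic image of the universal form $F+\cJ$, corrected by constant polynomials in the field strengths and the Pontryagin forms. For the maximal and half-maximal theories the algebras $\fu(\fs)$ reproduce known constructions \cite{cjlp,yilmaz,hp}. The normal form shows that those constructions are exhaustive through level $D-2$. It also gives the exact condition for dualising the scalars, and it excludes the gravity sector.

The hypotheses show where gravity may still be accommodated. We have required the Cartan-Maurer form to be local, gauge invariant and generally covariant on shell, with finite-dimensional levels. The $E_{11}$ proposal \cite{west} and the dual gravity action with a St\"uckelberg field \cite{boulanger} use forms which do not meet these requirements, and our result does not rule them out. It complements the obstruction to local self-interactions of the dual graviton found in \cite{nogo}.

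We have not treated the fermions, the gauged theories or $D=3$, and our statements are local in the scalar manifold. In the gauged theories the field equations are no longer homogeneous in the weight, so the induction of section five would have to be modified.

\end{document}
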